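# Additivity of K-theory for recollements, using only Quillen's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xi proved that a recollement of the derived categories of rings $S,R,T$ with $i_*(S)$ compact gives $K_n(R)\cong K_n(S)\oplus K_n(T)$ for all $n\ge 0$. We give a short proof using only ordinary rings and exact categories. The only K-theory needed is Quillen's additivity theorem, his resolution theorem, and compatibility with increasing unions. Derived invariance of K-theory is not assumed. It comes out as the case $S=0$.

## 1. Introduction

Rings are associative with identity. We use right modules; for left modules, pass to opposite rings. We write $\mathbf D(R)$ for the unbounded derived category of $R$.

**Theorem A** (Chen–Xi [CX1, Theorem 1.1]). *Let $R,S,T$ be rings, and suppose there is a recollement of triangulated categories*
$$\mathbf D(S)\xrightarrow{\ i_*\ }\mathbf D(R)\xrightarrow{\ j^*\ }\mathbf D(T),\qquad i^*\dashv i_*\dashv i^!,\quad j_!\dashv j^*\dashv j_* .$$
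*If $i_*(S)$ is compact, then $K_n(R)\cong K_n(S)\oplus K_n(T)$ for all $n\ge0$.*

The difficulty is that the six functors are only triangle functors, so they do not come with maps of higher K-groups. The case $S=0$ is already the theorem of Dugger and Shipley [DS] that derived equivalent rings have isomorphic K-groups, which they proved with model categories.

### Previous proofs

Chen and Xi construct a K-theory space for dg algebras. They prove comparison theorems for it from Keller's Morita theory [Ke] and Schlichting's localization and approximation theorems [Sch]. In parallel work, Angeleri Hügel, Koenig, Liu and Yang obtained the corresponding formula for finite-dimensional algebras [AKLY, Theorem II].

The shortest earlier proof that I know is the standard reformulation of this approach in dg categories or stable ∞-categories (see [BGT] for that framework). It has three steps.

1. The perfect complexes over $R$ have a semiorthogonal decomposition, and Waldhausen's additivity theorem [Wa] splits their K-theory.
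2. Derived Morita theory and truncation of derived endomorphism algebras identify the enhancements of the two pieces with those of the perfect complexes over $S$ and $T$.
3. The approximation and Gillet–Waldhausen theorems [TT, 1.9.8 and 1.11.7], or their ∞-categorical versions, turn this into a statement about Quillen's groups.

This is quick to quote, but the results quoted in steps 2 and 3 contain the difficulty described above.

### What is new

The contribution of this note is a proof that needs none of these results. It uses no dg algebras, Waldhausen categories, model categories or ∞-categories. It uses no localization, approximation or cofinality theorem, and it never lifts a triangle functor to the level of complexes.

The idea is to keep the contractible complexes instead of inverting homotopy equivalences. We compute the abelian group
$$\operatorname{coker}\bigl(K_n(\text{contractible complexes})\to K_n(\text{all complexes})\bigr)$$
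in two ways. Here complexes are bounded, with finitely generated projective terms, and both categories are ordinary exact categories. One computation gives $K_n(R)$ and the other gives $K_n(S)\oplus K_n(T)$. Both are instances of the same argument. I have not found this proof in the literature, even for $S=0$.

Several ingredients have precedents, although all are proved below.

- Lemma 1 is an argument in the style of Auslander and Buchweitz [AB].
- Lemma 2 is a form of a result of Chen and Xi on stratifying ideals [CX2]. We derive it directly from Quillen's theorems.
- Proposition 3 is an exact-category analogue of the theorem of the heart for weight structures [F, So]. Its homological part belongs to silting and tilting theory; compare [MDZH, Sa].
- The resolution in Proposition 4 takes the place of Keller's truncation. It was suggested by the description of stable categories through idempotent quotients in [KY].

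## 2. Conventions and quoted facts

Fix $n\ge0$ and write $K=K_n$. Let $\operatorname{add}X$ be the category of summands of finite sums of copies of $X$, and let $\operatorname{proj}R=\operatorname{add}R_R$. These carry the split exact structure, and $K(R)=K(\operatorname{proj}R)$.

We use three facts about essentially small exact categories.

- **Unions** [Q, §2]. $K$ takes increasing unions to direct limits.
- **Additivity** [Q, §3; We, V.1.2]. If $0\to F'\to F\to F''\to0$ is an exact sequence of exact functors, then $K(F)=K(F')+K(F'')$.
- **Resolution** [Q, §4; We, V.3.1]. Let $\mathcal P\subset\mathcal E$ be a full additive subcategory closed under extensions and under kernels of admissible epimorphisms. If every object of $\mathcal E$ has a finite resolution by objects of $\mathcal P$, then $K(\mathcal P)\to K(\mathcal E)$ is an isomorphism. The dual statement also holds, since $K(\mathcal E^{\rm op})\cong K(\mathcal E)$ naturally.

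Let $\mathcal C$ be the category of bounded cochain complexes over $\operatorname{proj}R$. It is an exact category, with the degreewise split short exact sequences. We write $\operatorname{Hom}(X,Y)$ for chain maps, $[X,Y]$ for their homotopy classes, and $\operatorname{Ho}\mathcal C$ for the homotopy category. A complex *generates* if the smallest thick subcategory containing it is $\operatorname{Ho}\mathcal C$.

We use the following standard facts about complexes.

**(C1)** Short exact sequences in $\mathcal C$ give triangles in $\operatorname{Ho}\mathcal C$, and $\operatorname{Ext}^1_{\mathcal C}(X,Y)=[X,Y[1]]$. The cone of a map $X\to Y$ is an extension of $X[1]$ by $Y$.

**(C2)** The cone $CX$ of $1_X$ is contractible and lies in an exact sequence $0\to X\to CX\to X[1]\to0$. A map $X\to Y$ is null-homotopic if and only if it factors through $X\to CX$, and if and only if it factors through $C(Y[-1])\to Y$.

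**(C3)** Every contractible complex in $\mathcal C$ is a finite sum of *discs* $\Delta_j(V)=(V\xrightarrow{1}V)$, placed in degrees $j,j+1$, with $V\in\operatorname{proj}R$. Moreover $\operatorname{Hom}(X,\Delta_j(V))=\operatorname{Hom}_R(X^{j+1},V)$.

**(C4)** For any ring $R$, the compact objects of $\mathbf D(R)$ form the thick subcategory $\operatorname{thick}(R)$. It is the essential image of the full embedding $\operatorname{Ho}\mathcal C\to\mathbf D(R)$ [BN, 6.4].

## 3. Two lemmas

For a full additive subcategory $\mathcal A$ of $\mathcal C$ or of a module category, let $\widehat{\mathcal A}$ be the category of objects having a finite resolution by objects of $\mathcal A$.

**Lemma 1.** *Suppose $\mathcal A$ is essentially small and closed under summands, and that $\operatorname{Ext}^1(A,X)=0$ for all $A\in\mathcal A$ and $X\in\widehat{\mathcal A}$. Then $\widehat{\mathcal A}$ is closed under extensions, cokernels of admissible monomorphisms, and summands. The map $K(\mathcal A)\to K(\widehat{\mathcal A})$ is an isomorphism.*

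The Ext condition is automatic when $\mathcal A$ consists of projective modules.

*Proof.* Let $\mathcal A_d$ consist of the objects with a resolution of length at most $d$, and put $\mathcal A_{-1}=0$.

*Extensions.* Let $0\to X\to Y\to Z\to0$ be exact with $X,Z\in\mathcal A_d$. Choose surjections $A\to X$ and $A'\to Z$ from objects of $\mathcal A$, with kernels in $\mathcal A_{d-1}$. The second lifts to $Y$, because $\operatorname{Ext}^1(A',X)=0$. The resulting surjection $A\oplus A'\to Y$ has as kernel an extension of the two kernels. By induction, $Y\in\mathcal A_d$.

*Cokernels.* Let $0\to X\to Y\to Z\to0$ be exact with $X,Y\in\widehat{\mathcal A}$. Choose a surjection $A\to Y$ with $A\in\mathcal A$ and kernel $Y'\in\widehat{\mathcal A}$. The kernel of $A\to Z$ is an extension of $X$ by $Y'$. It therefore lies in $\widehat{\mathcal A}$, and so does $Z$.

*Summands.* We show by induction that $\mathcal A_d$ is closed under summands. The case $d=0$ is assumed. For $d\ge1$, let $A\to X\oplus Y$ be a surjection with $A\in\mathcal A$ and kernel $W\in\mathcal A_{d-1}$. Let $X'$ and $Y'$ be the kernels of $A\to X$ and $A\to Y$. Then $X'\cap Y'=W$ and $X'+Y'=A$, which gives an exact sequence
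$$0\to W\to X'\oplus Y'\to A\to0 .$$
Thus $X'\oplus Y'\in\mathcal A_{d-1}$. By induction $X'\in\mathcal A_{d-1}$, so $X\in\mathcal A_d$.

Finally, every short exact sequence in $\widehat{\mathcal A}$ that ends in an object of $\mathcal A$ splits. Hence the resolution theorem applies to $\mathcal A\subset\widehat{\mathcal A}$. ∎

**Lemma 2.** *Let $J$ be an ideal of a ring $\Lambda$, and let $e\in J$ be an idempotent. Put $\Gamma=\Lambda/J$ and $\mathcal B=\operatorname{add}(e\Lambda)$. If the right module $J$ lies in $\widehat{\mathcal B}$, then inclusion and $-\otimes_\Lambda\Gamma$ induce a split exact sequence*
$$0\to K(\mathcal B)\xrightarrow{\ u\ }K(\Lambda)\xrightarrow{\ q\ }K(\Gamma)\to0 .$$

*Proof.* Let $\mathcal H$ consist of the modules $V\in\widehat{\operatorname{proj}\Lambda}$ with $\operatorname{Tor}^\Lambda_i(V,\Gamma)=0$ for all $i>0$. By Lemma 1, it is closed under extensions and summands.

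Since $e\Lambda\otimes_\Lambda\Gamma=0$, we have $qu=0$, and $\operatorname{Tor}_i^\Lambda(-,\Gamma)$ vanishes on $\widehat{\mathcal B}$ for all $i\ge0$. So $\widehat{\mathcal B}\subset\mathcal H$, and the sequence $0\to J\to\Lambda\to\Gamma\to0$ shows that $\Gamma\in\mathcal H$. The resolution theorem identifies $u$ and $q$ with the maps induced by the exact functors
$$\widehat{\mathcal B}\hookrightarrow\mathcal H\xrightarrow{\ -\otimes_\Lambda\Gamma\ }\widehat{\operatorname{proj}\Gamma}.$$

Since $J\in\widehat{\mathcal B}$ and $\Gamma\in\mathcal H$, closure under sums and summands gives exact functors
$$\operatorname{proj}\Lambda\to\widehat{\mathcal B},\quad V\mapsto VJ,\qquad\qquad \operatorname{proj}\Gamma\to\mathcal H,\quad W\mapsto W_\Lambda .$$
Let $r\colon K(\Lambda)\to K(\mathcal B)$ and $s\colon K(\Gamma)\to K(\Lambda)$ be the induced maps. Then:

- $ru=1$, because $VJ=V$ for $V\in\mathcal B$;
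- $qs=1$, because $W\otimes_\Lambda\Gamma\cong W$ naturally;
- $ur+sq=1$, by additivity for the sequence $0\to VJ\to V\to V/VJ\to0$ of exact functors $\operatorname{proj}\Lambda\to\mathcal H$.

Together with $qu=0$, these identities prove the lemma. ∎

## 4. Adjoining the contractible complexes

For $M\in\mathcal C$, let $\langle M\rangle\subset\mathcal C$ be the full subcategory of summands of the complexes $M^k\oplus Z$, where $k\ge0$ and $Z\in\mathcal C$ is contractible. We give it the split exact structure. Its morphisms are chain maps, not homotopy classes. In particular, $\langle0\rangle$ is the category of contractible complexes.

The first proposition uses the vanishing of positive extensions. The second uses the vanishing of negative ones.

**Proposition 3.** *If $M$ generates and $[M,M[i]]=0$ for all $i>0$, then $K\langle M\rangle\to K(\mathcal C)$ is an isomorphism.*

*Proof.* Put $\mathcal A=\langle M\rangle$. By (C1) and induction on the length of a resolution, $[A,X[i]]=0$ for all $A\in\mathcal A$, $X\in\widehat{\mathcal A}$ and $i>0$. So Lemma 1 applies, and $K(\mathcal A)\to K(\widehat{\mathcal A})$ is an isomorphism. Also, $X\in\widehat{\mathcal A}$ implies $X[1]\in\widehat{\mathcal A}$, by the exact sequence in (C2).

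Let $\mathcal T$ be the class of $X\in\mathcal C$ such that $X[m]\in\widehat{\mathcal A}$ for all large $m$. It contains $M$ and the contractible complexes. It is closed under shifts in both directions, extensions and summands, and hence under cones.

It is also closed under retracts in $\operatorname{Ho}\mathcal C$. Indeed, suppose $X\xrightarrow{f}Y\xrightarrow{g}X$ is homotopic to $1_X$. Then $1_X-gf$ factors through $CX$, so $X$ is a summand of $Y\oplus CX$ in $\mathcal C$. Thus $\mathcal T$ is thick in $\operatorname{Ho}\mathcal C$. Since $M$ generates, $\mathcal T=\mathcal C$.

Every $X\in\mathcal C$ therefore has, for large $m$, the finite coresolution
$$0\to X\to CX\to C(X[1])\to\cdots\to C(X[m-1])\to X[m]\to0$$
by objects of $\widehat{\mathcal A}$. By Lemma 1 and the dual resolution theorem, $K(\widehat{\mathcal A})\to K(\mathcal C)$ is an isomorphism. ∎

**Proposition 4.** *Let $M,E\in\mathcal C$, and let $\Gamma$ be the ring $[E,E]$. Suppose that $[M,E]=0=[E,M]$, and that $[M\oplus E,E[-i]]=0$ for all $i>0$. Then inclusion and the functor $[E,-]$ induce a split exact sequence*
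$$0\to K\langle M\rangle\to K\langle M\oplus E\rangle\to K(\Gamma)\to0 .$$

*Proof.* Take any $N$ such that $M$ and $E$ are concentrated in degrees $-N,\dots,N$. Put
$$B=M\oplus\bigoplus_{-N\le j<N}\Delta_j(R),\qquad G=B\oplus E,\qquad \Lambda=\operatorname{Hom}(G,G),$$
and let $e\in\Lambda$ be the projection onto $B$. Idempotents split in $\mathcal C$, so the functor $F=\operatorname{Hom}(G,-)$ identifies $\operatorname{add}G$ with $\operatorname{proj}\Lambda$, and $\operatorname{add}B$ with $\operatorname{add}(e\Lambda)$.

Since $[B,E]=0=[E,B]$, we have $[G,G]=[B,B]\times\Gamma$ as rings. The resulting surjection $\Lambda\to\Gamma$ has kernel
$$J=e\Lambda\oplus I,\qquad I=\{\text{null-homotopic maps }G\to E\}.$$

We claim that $I$ has a finite resolution by objects of $\operatorname{add}(e\Lambda)$. For $i\ge0$, put $Z_i=C(E[-i-1])$. Applying $F$ to the sequence in (C2) gives exact sequences
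$$0\to F(E[-i-1])\to F(Z_i)\to F(E[-i]).$$
By (C2), the image of the last arrow consists of the null-homotopic maps. For $i=0$ this image is $I$. For $i>0$ it is all of $F(E[-i])$, because $[G,E[-i]]=0$. Splicing gives an exact sequence of $\Lambda$-modules
$$\cdots\to F(Z_2)\to F(Z_1)\to F(Z_0)\to I\to0 .$$

The complex $Z_i$ is contractible and concentrated in degrees $\ge i-N$. So it is a finite sum of discs $\Delta_j(V)$ with $j\ge i-N$. The discs with $j<N$ lie in $\operatorname{add}B$. The discs with $j\ge N$ are killed by $F$, by (C3), since $G^{j+1}=0$. Hence $F(Z_i)\in\operatorname{add}(e\Lambda)$ for all $i\ge0$, and $F(Z_i)=0$ for $i\ge2N$. This proves the claim, so Lemma 2 applies to $J$.

Restriction to $E$ gives a natural map $F(X)\otimes_\Lambda\Gamma\to[E,X]$. It is bijective for $X=G$, hence for all $X\in\operatorname{add}G$. So Lemma 2 says that inclusion and $[E,-]$ induce a split exact sequence
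$$0\to K(\operatorname{add}B)\to K(\operatorname{add}G)\to K(\Gamma)\to0 .$$

These sequences are compatible as $N$ increases. By (C3), the unions of the categories $\operatorname{add}B$ and $\operatorname{add}G$ are $\langle M\rangle$ and $\langle M\oplus E\rangle$. The direct limit is therefore the required exact sequence. A section for any one $N$ splits it. ∎

## 5. Proof of the theorem

**Theorem B.** *Let $E_1,\dots,E_t\in\mathcal C$. Suppose that*

1. *$E_1\oplus\dots\oplus E_t$ generates;*
2. *$[E_a,E_a[i]]=0$ for all $a$ and all $i\ne0$;*
3. *$[E_a,E_b[i]]=0$ for all $a<b$ and all $i$.*

*Then $K(R)\cong\bigoplus_aK(\Gamma_a)$, where $\Gamma_a=[E_a,E_a]$.*

*Proof.* Shifting the $E_a$ changes neither the hypotheses nor the rings $\Gamma_a$. So we may assume that, for $a<b$, the nonzero terms of $E_b$ lie in strictly higher degrees than those of $E_a$. Then for degree reasons
$$[E_b,E_a[i]]=0\qquad\text{for }a<b\text{ and }i\ge0. \tag{$*$}$$

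Put $M_0=0$ and $M_a=E_1\oplus\dots\oplus E_a$. For $\mathcal X=\langle M_a\rangle$ or $\mathcal X=\mathcal C$, put
$$L(\mathcal X)=\operatorname{coker}\bigl(K\langle0\rangle\to K(\mathcal X)\bigr).$$

By hypotheses 2 and 3 and $(*)$, Proposition 4 applies to each pair $(M_{a-1},E_a)$. The map from $K\langle0\rangle$ to $K\langle M_a\rangle$ factors through the summand $K\langle M_{a-1}\rangle$, so
$$L\langle M_a\rangle\cong L\langle M_{a-1}\rangle\oplus K(\Gamma_a).$$
By hypotheses 1–3 and $(*)$, Proposition 3 applies to $M_t$. Since $L\langle0\rangle=0$, we obtain
$$L(\mathcal C)\cong L\langle M_t\rangle\cong\bigoplus_aK(\Gamma_a).$$

The group $L(\mathcal C)$ does not depend on the sequence $E_1,\dots,E_t$. The one-term sequence consisting of $R$ in degree $0$ also satisfies 1–3, and for it the same formula reads $L(\mathcal C)\cong K(R)$. ∎

**Proof of Theorem A.** Put $P=j_!T$ and $Q=i_*S$. The functors $j^*$ and $i_*$ have right adjoints, so they preserve coproducts. Their left adjoints $j_!$ and $i^*$ therefore preserve compact objects. Thus $P$ is compact, and $Q$ is compact by assumption. By (C4) we may take $P,Q\in\mathcal C$. We check the hypotheses of Theorem B for $(E_1,E_2)=(P,Q)$.

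Full faithfulness of $j_!$ and $i_*$ gives hypothesis 2, together with ring isomorphisms $[P,P]\cong T$ and $[Q,Q]\cong S$. Hypothesis 3 follows by adjunction from $j^*i_*=0$.

For hypothesis 1, consider the recollement triangle
$$j_!j^*R\to R\to i_*i^*R\to j_!j^*R[1].$$
The object $i^*R$ is compact, so it lies in $\operatorname{thick}(S)$. Hence $i_*i^*R$ lies in $\operatorname{thick}(Q)$ and is compact. By the triangle, $j_!j^*R$ is compact. Since $j_!$ is fully faithful and preserves coproducts, $j^*R$ is compact too. So $j^*R\in\operatorname{thick}(T)$, and $j_!j^*R\in\operatorname{thick}(P)$. The triangle now gives $R\in\operatorname{thick}(P\oplus Q)$, so $P\oplus Q$ generates.

Theorem B yields $K_n(R)\cong K_n(T)\oplus K_n(S)$, and $n\ge0$ was arbitrary. ∎
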